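\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ext}[1]{[\![#1]\!]}

\title{Compact sheaf representation for first-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Grothendieck's theorem recovers a commutative ring from a sheaf of local rings on a single compact space. In its analogue for first-order logic, due to Breiner \cite[Theorem 3.2.6]{breiner}, a pretopos $\EE$ is recovered from a sheaf whose stalks are \emph{local} theories, those with the disjunction and existence properties. The base, however, is a topological groupoid, and only the equivariant sections are counted. Its space of objects is in general neither compact nor Hausdorff. In this paper we replace that groupoid by a compact Hausdorff space of dimension at most two.

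\begin{thm*}
Let $\EE$ be a pretopos with at most $\kappa$ arrows, where $\kappa$ is infinite. There is a compact Hausdorff space $X$, of dimension at most $2$ and weight at most $\kappa$, and a sheaf of pretoposes $\OO$ on $X$ such that:
\begin{itemize}
\item $\OO$ is a stack, and $\Gamma(X,\OO)\simeq\EE$;
\item every stalk of $\OO$ is the diagram of a model of $\EE$, and hence local;
\item the diagram of every $\kappa$-small model occurs as a stalk.
\end{itemize}
The construction is functorial in $\EE$. The three properties can also be achieved over a spectral space. Neither the bound on dimension nor the bound on weight can be lowered in general.
\end{thm*}

In particular, a countable first-order theory is the category of global sections of a sheaf of local theories on a compact subset of $\mathbb R^5$.

\subsection*{Sheaves of theories: earlier representations}

Previous theorems trade the quality of the base against the quality of the stalks. Lambek \& Moerdijk \cite{LM} represent a topos over a spectral space, with stalks which have only the disjunction property. Barbosa \& Heunen \cite{BH} extend this to a large class of monoidal categories, again without the existence property. Lambek \cite{lambek} obtains both properties, but only after enlarging the topos. Awodey \cite{awodey} obtains both for the given topos by pulling back to the space of enumerated models of Butz \& Moerdijk \cite{BM}; see \cite{survey} for a survey. His argument also works for pretoposes, so the removal of the groupoid is not in itself new. But that space is not Hausdorff and, in general, not compact.

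For complete classical theories in a countable language, Ben Yaacov \cite{BY} reaches a compact base, the Cantor set, and reconstructs the theory from a groupoid over it. Lurie \cite{lurie} and Mair \& Ye \cite{MY} reconstruct a theory from its models over all profinite sets at once. Our contribution is to obtain local stalks and the correct global sections over one compact space, with no groupoid, and to find the dimension that this requires. We do not claim for these spaces the universal property which Breiner gives his spectrum in \cite[\S3.5]{breiner}.

\subsection*{Compact spectra}

The theorem rests on a compact form of the Butz--Moerdijk covering theorem. For each $n\geq1$ we construct geometric morphisms
\[
\Sh(X)\xrightarrow{\ r\ }\Sh(Z)\xrightarrow{\ q\ }\Sh(Y)\xrightarrow{\ \pi\ }\Sh(\EE)
\]
whose inverse images preserve the sections of all sheaves and, when $n\geq2$, of all stacks.

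The space $Y$ is spectral, and its points are labelled models. As in \cite{BM} and \cite{breiner}, we use an infinite stock of labels which may name any element. As in Henkin's completeness proof and in \cite{BY}, we also fix in advance the labels which will witness each existential formula, and this makes the space compact. The new step is to give each formula $n+1$ witness labels and to ask only that \emph{at least one} of them be defined. The possible choices then form an $(n+1)$-fold join, like a stage of Milnor's universal bundle \cite{milnor}. A join of two non-empty sets is connected, which is enough to glue elements. A join of three is simply connected, which is enough to glue objects.

The other two steps are topological: $Z$ is a Hausdorff replacement for $Y$, and a second join lowers the dimension to $n$.

\subsection*{Applications}

The representation specializes to classical and to higher-order logic, where it strengthens Awodey's theorem for toposes. Taking $n=1$, we find that every coherent topos embeds fully in the sheaves on a compact Hausdorff space of dimension at most one. For general $n$, the space $X$ computes the cohomology of $\Sh(\EE)$ in degrees below $n$. The paper ends with the lower bounds.

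\subsection*{A note on terminology}

Pretoposes are small. $\Sh(\EE)$ denotes sheaves for the coherent topology, and we identify an object with its representable sheaf. A model $M$ is a pretopos functor to sets; it is \emph{$\kappa$-small} if each $A^M$ has at most $\kappa$ elements. Its \emph{diagram} $\Diag(M)$ is the filtered colimit of the slices $\EE/A$ over all elements $a\in A^M$. A pretopos is \emph{local} if $0\not\cong1$ and $1$ is indecomposable and projective. Every diagram is local \cite[\S2.4]{breiner}. A \emph{spectral space} is the prime spectrum of a distributive lattice. Dimension means covering dimension, and weight is the least size of a basis.

Throughout we fix $\EE$ and $\kappa$ as in the theorem, and an integer $n\geq1$.

\section{Stacks and connectedness}

In this section we name the property that $\pi$, $q$ and $r$ must have, and give a criterion for it in the case of a continuous map.

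\subsection{Simply connected morphisms}

We use the following standard facts about stacks of categories \cite[Ch.~II]{giraud}.
\begin{itemize}
\item[(S1)] The stacks on a site depend only on its topos, and may be evaluated at any sheaf. The value at the sheaf associated with a presheaf $Q$ is the 2-limit of the values over the category of elements of $Q$.
\item[(S2)] When a topology is generated by a pullback-stable class of covers, the sheaf and stack conditions need only be checked on that class.
\item[(S3)] Every stack $\CC$ is equivalent to a strict sheaf of categories (\cite{awodey}, \cite[\S3.1]{breiner}). For a geometric morphism $f$, the stack $f^*\CC$ is the stack completion of the inverse image of that sheaf, and this operation respects composition. Objects of $f^*\CC$ are locally isomorphic to objects $f^*c$, and $\underline{\Hom}(f^*c,f^*c')\cong f^*\underline{\Hom}(c,c')$.
\end{itemize}

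\begin{defn}
A geometric morphism $f$ is \emph{connected} if $f^*$ is full and faithful on sheaves. We call it \emph{simply connected} if, in addition, the canonical functor
\[
\CC(U)\longrightarrow(f^*\CC)(f^*U)
\]
is an equivalence for every stack $\CC$ and every object $U$ of the codomain.
\end{defn}

Both classes are closed under composition. When $f$ is connected, (S3) shows that the displayed functor is full and faithful. Both sides are stacks in $U$, so it then suffices to check essential surjectivity locally on $U$.

\subsection{Horizontal sheaves}

Let $f:X\to Y$ be any continuous map. We identify sheaves with their \'etale spaces.

\begin{defn}
A sheaf $G$ on an open subset of $X$ is \emph{horizontal} if it is locally isomorphic to sheaves of the form $f^*F$. A homotopy $H:W\times[0,1]\to X$ is \emph{vertical} if $fH(w,t)$ does not depend on $t$.
\end{defn}

The next lemma is the usual covering homotopy argument.

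\begin{lemma}[Transport]\label{transport}
Let $G$ be horizontal and let $H$ be a vertical homotopy in its domain. Every continuous lift of $H(-,0)$ to $G$ extends uniquely to a continuous lift of $H$.
\end{lemma}
\begin{proof}
Over an open set where $G\cong f^*F$, a lift is the same as a continuous map to $F$ over $Y$. Along a vertical path this map stays in one discrete stalk of $F$, so it is constant. This gives uniqueness.

Given $w\in W$, choose a neighborhood $N$ and a partition $0=t_0<\dots<t_m=1$ such that each $H(N\times[t_k,t_{k+1}])$ lies in an open set of that kind. Extend the lift over these pieces in turn, keeping the map to $F$ independent of $t$. By uniqueness, the lifts over the various $N\times[0,1]$ agree.
\end{proof}

Suppose that a point $x_y\in f^{-1}(y)$ has been chosen for each $y\in Y$. For a horizontal sheaf $G$ on $f^{-1}V$ and $y\in V$, there is an evaluation map
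\[
\ev:\varinjlim_{y\in V'\subseteq V}G(f^{-1}V')\longrightarrow G_{x_y}.
\]

\begin{lemma}\label{criterion}
If $\ev$ is always injective, then $f$ is connected. If $\ev$ is always bijective, then $f$ is simply connected.
\end{lemma}
\begin{proof}
For $G=f^*F$ the composite $F_y\to(f_*f^*F)_y\xrightarrow{\ev}F_y$ is the identity. So if $\ev$ is injective, the unit $F\to f_*f^*F$ is invertible.

Now let $\xi\in(f^*\CC)(f^{-1}V)$ and $y\in V$. After shrinking $V$ around $y$, there is $c\in\CC(V)$ such that $f^*c$ and $\xi$ are isomorphic near $x_y$. The sheaf $G=\underline{\Iso}(f^*c,\xi)$ is horizontal, since wherever $\xi\cong f^*c'$ it is isomorphic to $f^*\underline{\Iso}(c,c')$. Its stalk at $x_y$ is non-empty. If $\ev$ is surjective, then $f^*c\cong\xi$ over all of $f^{-1}V'$ for some neighborhood $V'$ of $y$.
\end{proof}

\section{The witness spectrum $Y$}

Here we construct the spectral space $Y$ from a site of finite conditions on labels, and show that it is a connected, locally connected cover of $\Sh(\EE)$.

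\subsection{Labels and conditions}

\begin{defn}[Labels]
The \emph{labels} $c$, each with a sort $A_c\in\EE$, are freely generated as follows.
\begin{itemize}
\item For each $A\in\EE$ and $\alpha<\kappa$ there is a \emph{free label} $e(A,\alpha)$ of sort $A$.
\item A \emph{request} $\rho$ is an object $B$ with a finite, possibly empty, list of pairs $(f_j,c_j)$, where $c_j$ is a label and $f_j:B\to A_{c_j}$. It has $n+1$ \emph{witness labels} $w_0(\rho),\dots,w_n(\rho)$ of sort $B$. The $c_j$ are the \emph{arguments} of $\rho$ and of its witness labels.
\end{itemize}
\end{defn}

One should read $\rho$ as asking for an element $y:B$ such that $f_j(y)=c_j$ for all $j$.

A \emph{context} is a finite set $\Gamma$ of labels which contains the arguments of its members. Write $A^\Gamma=\prod_{c\in\Gamma}A_c$, with projections $x_c$. Let $U_\Gamma\leq A^\Gamma$ be defined by the equations $f_j(x_w)=x_{c_j}$, for all witness labels $w=w_i(\rho)$ in $\Gamma$ and all pairs $(f_j,c_j)$ of $\rho$.

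\begin{defn}[Conditions]
A \emph{condition} is a pair $d=(\Gamma,\varphi)$ of a context and a subobject $\varphi\leq U_\Gamma$. We put $(\Delta,\psi)\leq(\Gamma,\varphi)$ if $\Gamma\subseteq\Delta$ and the projection $A^\Delta\to A^\Gamma$ carries $\psi$ into $\varphi$. This defines a poset $\DD$ and a functor
\[
u:\DD\to\EE,\qquad u(\Gamma,\varphi)=\varphi .
\]
\end{defn}

The poset $\DD$ has at most $\kappa$ elements. It has a top $\top=(\emptyset,1)$, and the meet of two conditions is $(\Gamma\cup\Delta,\varphi\wedge\psi)$, both formulas being weakened to the joint context. For a label $c$ we write $[c]=(\Gamma,U_\Gamma)$, where $\Gamma$ is the least context containing $c$.

\begin{defn}[Basic covers]
Let $d=(\Gamma,\varphi)$.
\begin{itemize}
\item If $\varphi=\varphi_1\vee\dots\vee\varphi_k$ with $k\geq0$, the conditions $(\Gamma,\varphi_j)$ form a \emph{disjunction cover} of $d$.
\item Let $\rho$ be a request with arguments in $\Gamma$, such that $\varphi\vdash\exists y.\bigwedge_j f_j(y)=x_{c_j}$. The conditions $d\wedge[w_i(\rho)]$, for $0\leq i\leq n$, form a \emph{witness cover} of $d$.
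\end{itemize}
\end{defn}

The meet of a basic cover of $d$ with any $d'\leq d$ is a basic cover of $d'$ of the same kind. So $\DD$ is a meet-semilattice with a stable system of finite covers. Such a site presents a coherent locale, that is, a spectral space \cite[II.2.11, II.3]{stone}.

\begin{defn}
The \emph{witness spectrum} $Y$ is the spectral space with $\Sh(Y)\simeq\Sh(\DD)$.
\end{defn}

Explicitly, a point of $Y$ is a filter $\pp\subseteq\DD$ which meets every basic cover of each of its members. The sets $V_d=\{\pp\mid d\in\pp\}$ form a basis of compact open sets.

\subsection{Sheaves on $Y$}

\begin{lemma}[Descent for witnesses]\label{descent}
If $F$ is a sheaf on $\EE$, then $F\circ u$ is a sheaf on $\DD$. If $n\geq2$ and $\CC$ is a stack on $\EE$, then $\CC\circ u$ is a stack on $\DD$.
\end{lemma}
\begin{proof}
By (S2) we need only consider basic covers of $d=(\Gamma,\varphi)$. The functor $u$ takes a disjunction cover to a cover of $\varphi$ by subobjects, and takes meets of its members to their intersections. So descent holds for these.

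Consider a witness cover $d_i=d\wedge[w_i(\rho)]$. If some $w_i(\rho)$ lies in $\Gamma$, then $d_i=d$ and there is nothing to prove. Otherwise let $R\leq\varphi\times B$ be defined by the equations $f_j(y)=x_{c_j}$. The projection $R\to\varphi$ is epic, and $u(\bigwedge_{i\in J}d_i)$ is the $J$-fold fiber power of $R$ over $\varphi$. Below, $y,y',y''$ are generalized elements of $R$ with the same image in $\varphi$.

A matching family consists of $z_0,\dots,z_n\in F(R)$ with $z_i(y)=z_j(y')$ whenever $i\neq j$. Setting $y=y'$ shows that the $z_i$ are all equal. Since $n\geq1$, their common value matches for $R\to\varphi$, and so comes from a unique element of $F(\varphi)$. The same argument, applied to Hom-sheaves on $\EE/\varphi$, shows that the arrows of $\CC\circ u$ glue uniquely.

A descent datum consists of objects $z_i\in\CC(R)$ and isomorphisms $\alpha_{ij}(y,y'):z_i(y)\to z_j(y')$, for $i<j$, such that
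\[
\alpha_{jk}(y',y'')\circ\alpha_{ij}(y,y')=\alpha_{ik}(y,y'')\qquad(i<j<k).
\]
After identifying $z_j$ with $z_0$ by means of $\alpha_{0j}(y,y)$, we may assume that $z_j=z_0$ and $\alpha_{0j}(y,y)=1$. Take $i=0$ in the equation. Setting $y=y'$ gives $\alpha_{jk}=\alpha_{0k}$, and in particular $\alpha_{jk}(y,y)=1$. Setting $y'=y''$ then gives $\alpha_{0j}=\alpha_{0k}$. Thus all the $\alpha_{ij}$ equal one isomorphism $\alpha$. As $n\geq2$, there is at least one triple $i<j<k$, and its equation says that $(z_0,\alpha)$ is a descent datum for $R\to\varphi$. This datum is effective because $\CC$ is a stack, and hence so is the original one.
\end{proof}

\begin{prop}\label{pi}
There is a geometric morphism $\pi:\Sh(Y)\to\Sh(\EE)$ with $(\pi^*F)(V_d)\cong F(ud)$. If $n\geq2$, then also $(\pi^*\CC)(V_d)\simeq\CC(ud)$ for every stack $\CC$.
\end{prop}
\begin{proof}
A functor between sites which lifts covers induces a geometric morphism whose inverse image is precomposition followed by sheafification \cite[VII.10]{MM}. By Lemma \ref{descent} no sheafification or stack completion will be needed, so it remains to see that $u$ lifts covers.

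Let $d=(\Gamma,\varphi)$ and let $g_j:B_j\to\varphi$ be a finite jointly epic family, with images $\varphi_j$. First cover $d$ by the $(\Gamma,\varphi_j)$. Let $\rho_j$ be the request with object $B_j$ and pairs $(x_c\circ g_j,c)$ for $c\in\Gamma$. It gives a witness cover of $(\Gamma,\varphi_j)$. For the $i$th member $d'$ of that cover, the map $ud'\to\varphi$ is $g_j\circ x_{w_i(\rho_j)}$. So we have covered $d$ by conditions whose images under $u$ factor through the $g_j$.
\end{proof}

Composing a point $\pp\in Y$ with $\pi$ gives a model $M_\pp$, with
\begin{equation}\label{model}
A^{M_\pp}=\varinjlim_{d\in\pp}\Hom(ud,A).
\end{equation}

\begin{lemma}\label{allmodels}
Every $\kappa$-small model $M$ is isomorphic to some $M_\pp$.
\end{lemma}
\begin{proof}
We define a partial assignment $\mu$ of elements to labels. When $A^M\neq\emptyset$, map the free labels of sort $A$ onto $A^M$. Recursively, if the arguments of $\rho$ have values and the equations of $\rho$ have a solution in $M$, assign one such solution to all the $w_i(\rho)$. Let $\pp$ consist of the $(\Gamma,\varphi)$ such that $\mu$ is defined on $\Gamma$ and $\mu|_\Gamma\in\varphi^M$. This is a filter meeting the basic covers of its members.

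Sending $a:ud\to A$ to $a^M(\mu|_\Gamma)$ defines a homomorphism $M_\pp\to M$. It is surjective because every element has a free label. It is injective because, if $a$ and $a'$ agree at $\mu|_\Gamma$, their equalizer gives a condition in $\pp$.
\end{proof}

\subsection{Naming elements}

We now know the sections of $\pi^*F$ over open subsets of $Y$. We also need its sections over the \'etale spaces $\pi^*B$, and for this we use the free labels.

Fix a condition $d_0=(\Gamma_0,\varphi_0)$ and an arrow $g:B\to\varphi_0$. Let $P$ be the poset of pairs $\tau=(d,b)$, where $d\leq d_0$ and $b:ud\to B$ is a map over $\varphi_0$, ordered by restriction. Call $(d',b')\leq(d,b)$ \emph{definitional} if $ud'\to ud$ is invertible. For a free label $e\notin\Gamma_0$ of sort $B$ we make two constructions.
\begin{itemize}
\item The element $\epsilon_e\in P$ has context $\Gamma_0\cup\{e\}$, formula $g(x_e)=\langle x_c\rangle_{c\in\Gamma_0}$, and map $b=x_e$. This map is an isomorphism onto $B$.
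\item If $e$ is not in the context of $\tau=(d,b)$, then $\tau[e]$ is obtained by adjoining $e$ and the equation $x_e=b$. We have $\tau[e]\leq\epsilon_e$, and $\tau[e]\leq\tau$ is definitional.
\end{itemize}

\begin{lemma}[Naming lemma]\label{naming}
Let $H$ be a presheaf of sets on $P$ which sends definitional inequalities to bijections. Then the projection $\varprojlim_P H\to H(\epsilon_e)$ is a bijection.
\end{lemma}
\begin{proof}
Let $s\in H(\epsilon_e)$, and let $e',e''$ range over the other free labels of sort $B$ outside $\Gamma_0$. The element $\epsilon_e[e']=\epsilon_{e'}[e]$ is definitional below both $\epsilon_e$ and $\epsilon_{e'}$. So there is a unique $s_{e'}\in H(\epsilon_{e'})$ which agrees with $s$ there. Given $\tau$, choose $e'$ outside its context, and let $s_\tau\in H(\tau)$ be the unique element which agrees with $s_{e'}$ on $\tau[e']$. Any compatible family extending $s$ must be given by these rules, so the projection is injective.

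For distinct $e'$ and $e''$, the elements $s_{e'}$ and $s_{e''}$ agree on $\epsilon_{e'}[e'']$, because both agree with $s$ on the definitional refinement $\epsilon_{e'}[e''][e]$. If both labels are outside the context of $\tau$, then $\tau[e'][e'']$ lies below $\epsilon_{e'}[e'']$ and is definitional below $\tau$. Hence $s_\tau$ does not depend on $e'$. Given $\tau'\leq\tau$, choose $e'$ outside the context of $\tau'$. Then $\tau'[e']\leq\tau[e']$, which shows that $s_\tau$ restricts to $s_{\tau'}$. Finally $s_{\epsilon_e}=s$, so the projection is surjective.
\end{proof}

\begin{thm}[Spectral covering]\label{spectral}
The morphism $\pi$ is connected and locally connected. If $n\geq2$, it is simply connected.
\end{thm}
\begin{proof}
The identity of $\varphi_0$ is a section $V_{d_0}\to\pi^*\varphi_0$. Pulling back along it gives a cocontinuous functor
\[
\pi_{d_0}^*:\Sh(\EE)/\varphi_0\to\Sh(V_{d_0}),\qquad F\mapsto V_{d_0}\times_{\pi^*\varphi_0}\pi^*F .
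\]
The sheaf $\pi_{d_0}^*B$ is associated with a presheaf whose category of elements is $P$. By the naming lemma,
\[
\Hom(\pi^*_{d_0}B,\pi^*_{d_0}F)\cong\varprojlim_{(d,b)\in P}\Hom_{\varphi_0}(ud,F)\cong\Hom_{\varphi_0}(B,F),
\]
and this bijection sends $\pi^*_{d_0}h$ to $h$. Every sheaf over $\varphi_0$ is a colimit of representables, so $\pi^*_{d_0}$ is full and faithful. The case $d_0=\top$ says that $\pi$ is connected.

A geometric morphism is locally connected exactly when its inverse image preserves the exponentials of every slice \cite[C3.3]{elephant}. Let $F$ and $F'$ be sheaves over a sheaf $G$. A section of $\pi^*G$ over $V_d$ is a map $h:ud\to G$. The sections of $\pi^*(F'^F)$ above it are the maps $h^*F\to h^*F'$ over $ud$. Those of $(\pi^*F')^{\pi^*F}$ are the maps $\pi_d^*h^*F\to\pi_d^*h^*F'$. We have just seen that these correspond.

Finally let $n\geq2$ and $d_0=\top$. By (S1), an object $\xi\in(\pi^*\CC)(\pi^*B)$ is a family of objects $\xi_\tau\in\CC(ud)$, for $\tau=(d,b)\in P$, with coherent restriction isomorphisms. Let $c\in\CC(B)$ correspond to $\xi_{\epsilon_e}$, and put $H(\tau)=\Iso(b^*c,\xi_\tau)$. The naming lemma applies to $H$, and $H(\epsilon_e)$ is non-empty. An element of $\varprojlim H$ is an isomorphism $\pi^*c\cong\xi$. Since the representables generate, $\pi$ is simply connected.
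\end{proof}

\section{The Hausdorff spectrum $X$}

In this section we pass from $Y$ to a compact Hausdorff space of dimension at most $n$. The only input is the lattice $L$ of compact open subsets of $Y$, which has at most $\kappa$ elements. Lattice homomorphisms preserve $0$ and $1$. We will use the following fact \cite[II.3.3, II.4.11]{godement}.
\begin{itemize}
\item[(T)] If $K$ is closed in a compact Hausdorff space and $G$ is a sheaf defined near $K$, then the sections of $G$ over $K$ are the colimit of its sections over the neighborhoods of $K$. For abelian $G$, the same holds for cohomology.
\end{itemize}

\subsection{Real truth values}

\begin{defn}
$Z\subseteq[0,1]^L$ is the closed subspace of lattice homomorphisms $v:L\to[0,1]$. The point $q(v)\in Y$ is the one given by the prime filter $\{a\in L\mid v(a)>0\}$.
\end{defn}

The map $q$ is continuous, since $q^{-1}a=\{v\mid v(a)>0\}$. It is surjective: $\pp=q(\chi_\pp)$, where $\chi_\pp(a)$ is $1$ if $\pp\in a$ and $0$ otherwise. For a finite lattice, $q$ is McCord's map from the order complex of a finite space \cite{mccord}.

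\begin{prop}\label{q}
The map $q:Z\to Y$ is simply connected.
\end{prop}
\begin{proof}
We apply Lemma \ref{criterion} with the points $\chi=\chi_\pp$. Let $G$ be horizontal on $q^{-1}V$, and let $a$ range over the compact open sets with $\pp\in a\subseteq V$. Put $K_a=\{v\mid v(a)=1\}$ and $K=\bigcap_aK_a=\{v\mid v\geq\chi\}$. The evaluation map factors as
\[
\varinjlim_aG(q^{-1}a)\longrightarrow\varinjlim_aG(K_a)\longrightarrow G(K)\longrightarrow G_\chi ,
\]
and we show that each arrow is bijective.

For the first, consider
\[
H(v,t)=\min\Big(1,\ \frac{v}{1-t+t\,v(a)}\Big),\qquad v\in q^{-1}a .
\]
This is $v$ followed by a monotone self-map of $[0,1]$ which fixes $1$ and vanishes exactly at $0$. So $H$ is a vertical homotopy in $Z$. It starts at the identity, ends in $K_a$, and is stationary on $K_a$. By Lemma \ref{transport}, each section over $K_a$ extends uniquely to $q^{-1}a$.

The sets $K_a$ are compact and directed downwards, so each neighborhood of $K$ contains one of them. Hence the second arrow is bijective by (T).

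For the third, put $h_\lambda(v)=\max(\chi,\lambda v)$ for $v\in K$ and $0<\lambda\leq1$. This is $1$ on the prime filter of $\pp$, where $v=1$ already, and $\lambda v$ on the complementary ideal. It follows that $h_\lambda(v)$ is a lattice homomorphism in $K$ with the same image under $q$ as $v$. So each $h_\lambda$ is vertically homotopic to $h_1=1_K$, by a homotopy fixing $\chi$. As $|h_\lambda(v)-\chi|\leq\lambda$, any neighborhood of $\chi$ contains $h_\lambda(K)$ once $\lambda$ is small. A section $s$ near $\chi$ therefore gives a lift $s\circ h_\lambda$ of $h_\lambda$, which transports to a section over $K$ with the same value at $\chi$. Two sections over $K$ which agree at $\chi$ agree on some $h_\lambda(K)$, and hence everywhere by uniqueness of transport.
\end{proof}

\subsection{Lowering the dimension}

Maps with highly connected fibers from compacta of small dimension are familiar in dimension theory (cf.\ Dranishnikov \cite{dranishnikov}). The one we need can be written down directly, and functorially in $L$.

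Let $C\subseteq[0,1]$ be the Cantor set and $\gamma:C\to[0,1]$ the Cantor function. The lattice homomorphisms $L\to C$ form a Stone space $S\subseteq C^L$. Composition with $\gamma$ is a continuous map $\sigma:S\to Z$. It is surjective, because $t\mapsto\min\gamma^{-1}(t)$ is a monotone section of $\gamma$ preserving $0$ and $1$.

The join $S^{*(n+1)}$ is the compact Hausdorff quotient of $S^{n+1}\times\Delta^n$ whose points are the formal sums $t_0s_0+\dots+t_ns_n$, where $s_i$ is forgotten if $t_i=0$.

\begin{defn}
The \emph{Hausdorff spectrum} $X\subseteq S^{*(n+1)}$ consists of the sums in which all the $s_i$ with $t_i>0$ have the same image under $\sigma$. This common image defines $r:X\to Z$.
\end{defn}

The space $X$ is the image of the compact space $(S\times_Z\dots\times_ZS)\times\Delta^n$. So it is compact, it is a quotient of that space, and $r$ is continuous. The fiber $X_z$ is the join of $n+1$ copies of the non-empty Stone space $S_z=\sigma^{-1}(z)$.

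\begin{lemma}\label{dimension}
$X$ has dimension at most $n$ and weight at most $\kappa$.
\end{lemma}
\begin{proof}
Write $S$ as an inverse limit of finite sets. Then $S^{*(n+1)}$ is the inverse limit of their joins, which are finite polyhedra of dimension at most $n$. This bound passes to inverse limits of compact Hausdorff spaces and to closed subspaces \cite[Ch.~3]{engelking}. Also $X$ is a Hausdorff image of a compact space of weight at most $\kappa$, and such images do not have larger weight.
\end{proof}

\begin{prop}\label{r}
The map $r:X\to Z$ is connected. If $n\geq2$, it is simply connected.
\end{prop}
\begin{proof}
Choose $a_0\in S_z$, and regard it as a point of the zeroth factor of $X_z$. Since $r$ is closed, the sets $r^{-1}V'$ are cofinal among the neighborhoods of $X_z$. By (T), the map of Lemma \ref{criterion} is thus $\ev:G(X_z)\to G_{a_0}$. A join of two or more non-empty spaces is path connected, and paths in $X_z$ are vertical, so $\ev$ is injective.

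Let $n\geq2$. Then $X_z=S_z*R$, where $R$, the join of the other $n$ factors, is connected. Consider the quotient map
\[
H:S_z\times R\times[0,1]\to X_z,\qquad H(a,b,t)=ta+(1-t)b .
\]
Given $g\in G_{a_0}$, lift $H(a_0,-,-)$ starting from the constant $g$ at $t=1$. At $t=0$ this yields a section $s$ of $G$ over $R$. Now lift all of $H$, starting from $s(b)$ at $t=0$. By uniqueness this extends the first lift. At $t=0$ it does not depend on $a$. At $t=1$ and for fixed $a$, it maps the connected space $R$ into the discrete set $G_a$, so it does not depend on $b$. It therefore descends to a section over $X_z$, whose value at $a_0$ is $g$.
\end{proof}

Putting $p=\pi\circ q\circ r$, Theorem \ref{spectral}, Propositions \ref{q} and \ref{r} and Lemma \ref{dimension} give the following.

\begin{thm}[Compact covering]\label{covering}
For each $n\geq1$ there is a compact Hausdorff space $X$, of dimension at most $n$ and weight at most $\kappa$, with a connected geometric morphism $p:\Sh(X)\to\Sh(\EE)$. If $n\geq2$, then $p$ is simply connected.
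\end{thm}

\section{Compact representation}

In this section $n=2$. We equip the spectra with structure sheaves and prove the theorem stated in the introduction, apart from its last sentence.

\subsection{The structure sheaf}

The codomain fibration $\EE^{\mathbf 2}$, which sends $A\mapsto\EE/A$, is a stack on $\EE$ \cite[\S3.2]{breiner}. Following Awodey and Breiner, we obtain the structure sheaf by moving it to the spectrum.

\begin{defn}
The \emph{structure sheaves} $\OO_Y$ and $\OO_X$ are strict sheaves of categories equivalent, as in (S3), to the stacks $\pi^*\EE^{\mathbf 2}$ and $p^*\EE^{\mathbf 2}$. We write $\ext{A}=p^*A$.
\end{defn}

\begin{thm}[Compact sheaf representation for pretoposes]\label{main}
$X$ is a compact Hausdorff space of dimension at most $2$ and weight at most $\kappa$, and:
\begin{enumerate}
\item $\OO_X$ is a stack, its values are pretoposes and its restrictions are pretopos functors;
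\item $\Gamma(X,\OO_X)\simeq\EE$ and, more generally, $\OO_X(\ext{A})\simeq\EE/A$;
\item each stalk is equivalent to the diagram of a model, and so is local;
\item the diagram of every $\kappa$-small model is equivalent to a stalk.
\end{enumerate}
The corresponding four statements hold for $\OO_Y$ on the spectral space $Y$.
\end{thm}
\begin{proof}
Both structure sheaves are stacks by definition. By Proposition \ref{pi}, $\OO_Y(V_d)\simeq\EE/ud$, with restriction given by pullback. The other values of $\OO_Y$ are 2-limits of these. The stack $\OO_X\simeq(qr)^*\OO_Y$ is obtained by taking filtered colimits and then completing to a stack, which is done by iterating filtered colimits of descent categories. Pretoposes and pretopos functors are closed under 2-limits and filtered colimits, and this proves (1).

Statement (2) holds because $\pi$ and $p$ are simply connected.

The stalk of $\OO_Y$ at $\pp$ is $\varinjlim_{d\in\pp}\EE/ud$. By \eqref{model}, the identities of the objects $ud$ form a cofinal family among the elements of $M_\pp$, so this colimit is $\Diag(M_\pp)$. The stalk of $\OO_X$ at $x$ is that of $\OO_Y$ at $qr(x)$. This proves (3). Since $qr$ is surjective, (4) follows from Lemma \ref{allmodels}.
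\end{proof}

\subsection{Interpretations}

Call a pretopos functor between local pretoposes \emph{local} if the only subobject of $1$ which it sends to $1$ is $1$ itself. This is the analogue of a local homomorphism of rings.

\begin{prop}
On pretoposes with at most $\kappa$ arrows, $\EE\mapsto X_\EE$ is a contravariant functor. For an interpretation $I:\EE\to\FF$, the map $I_\flat:X_\FF\to X_\EE$ comes with a morphism of stacks of pretoposes $I^\sharp:\OO_{X_\EE}\to I_{\flat*}\OO_{X_\FF}$. It induces local functors on stalks, and $\Gamma(I^\sharp)\cong I$. The same holds for $Y$.
\end{prop}
\begin{proof}
Let $I$ act on labels by applying it to all the objects and arrows which occur in them. It acts on conditions by $I(\Gamma,\varphi)=(I\Gamma,\delta^*I\varphi)$, where $\delta:A^{I\Gamma}\to I(A^\Gamma)$ has $c$th component $x_{Ic}$. This action is functorial in $I$ and preserves finite meets and basic covers. So it induces a lattice homomorphism $L_\EE\to L_\FF$. The constructions of $Y$, $Z$, $S$ and $X$ are functorial in $L$, and $q$ and $r$ are natural. On $Y$ we have $I_\flat(\pp)=\{d\mid Id\in\pp\}$.

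The map $\delta$ restricts to $u(Id)\to I(ud)$, naturally in $d$. Applying $I$ and pulling back along this map gives pretopos functors $\EE/ud\to\FF/u(Id)$, which define $I^\sharp$ over $Y$. At $d=\top$ we recover $I$.

A subobject of $1$ in the stalk at $I_\flat(\pp)$ is represented by some $\psi\leq\varphi$ with $I(\Gamma,\varphi)\in\pp$. If it becomes $1$ in the stalk at $\pp$, then some member of $\pp$ lies below $I(\Gamma,\psi)$. So $(\Gamma,\psi)\in I_\flat(\pp)$, and the subobject was already $1$.

For $X$, pull the transpose of $I^\sharp$ back along $qr:X_\FF\to Y_\FF$. This does not change the functors on stalks. It does not change global sections either, as $qr$ is simply connected for both theories.
\end{proof}

\subsection{Classical and higher-order logic}

\begin{cor}
The classifying pretopos of a countable coherent or classical first-order theory is the category of global sections of a sheaf of local pretoposes on a compact subset of $\mathbb R^5$. The diagram of every countable model is a stalk. In the classical case these are the elementary diagrams, and the stalks are well-pointed.
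\end{cor}
\begin{proof}
Take $\kappa=\aleph_0$. Then $X$ is compact and metrizable of dimension at most $2$, so it embeds in $\mathbb R^5$ by the Menger--N\"obeling theorem \cite[\S1.11]{engelking}. A classical theory has a Boolean classifying pretopos, and the diagrams of its models are well-pointed \cite[\S2.5]{breiner}.
\end{proof}

\begin{cor}[cf.\ Awodey \cite{awodey}]
Every small elementary topos is the category of global sections of a sheaf of toposes and logical functors, with local stalks, on a compact Hausdorff space of dimension at most $2$. It has such a representation on a spectral space as well.
\end{cor}
\begin{proof}
Pullback functors between slices of a topos are logical, and toposes and logical functors are closed under 2-limits and filtered colimits. So the proof of Theorem \ref{main}(1) applies with toposes in place of pretoposes.
\end{proof}

\section{Applications and lower bounds}

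We return to general $n$, draw two further consequences from the covering theorem, and show that our bounds are optimal.

\subsection{Definability}

\begin{cor}
Every coherent theory has a model $\ext{-}$ in the sheaves on a compact Hausdorff space of dimension at most $1$, such that each sheaf map $\ext{A}\to\ext{B}$ is defined by a provably functional relation, unique up to provable equivalence. For a countable theory the space embeds in $\mathbb R^3$.
\end{cor}
\begin{proof}
Take $n=1$ in Theorem \ref{covering}. The composite $\EE\to\Sh(\EE)\to\Sh(X)$ is a full and faithful pretopos functor. The last claim is again the Menger--N\"obeling theorem.
\end{proof}

\subsection{Cohomology}

\begin{thm}[cf.\ Butz \& Moerdijk \cite{BM}]\label{cohomology}
For every abelian sheaf $F$ on $\EE$, the map $H^i(\Sh(\EE),F)\to H^i(X,p^*F)$ is bijective for $i<n$ and injective for $i=n$.
\end{thm}
\begin{proof}
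It is enough to prove the corresponding statement for each of $\pi$, $q$ and $r$. All three are connected, which settles degree $0$.

For $\pi$, by dimension shifting it suffices to show that $H^i(V_d,\pi^*I)=0$ for all $d$, all injective $I$ and $0<i<n$. Take a basic cover $\{d_j\}$ of $d$ which does not have $d$ as a member. Its alternating \v Cech complex with coefficients in $\pi^*I$ is $\Hom(C_\bullet,I)$, where
\[
C_k=\bigoplus_{|J|=k+1}\ZZ\Big[u\Big(\bigwedge_{j\in J}d_j\Big)\Big].
\]
The stalk of $C_\bullet$ at a model $M$ is a sum, over the elements of $(ud)^M$, of simplicial chain complexes. For a disjunction cover each is the complex of a simplex. For a witness cover each is the complex of a join of $n+1$ non-empty sets. Neither has homology in degrees $0<k<n$. As $\Sh(\EE)$ has enough points and $I$ is injective, the \v Cech cohomology vanishes in those degrees.

Now induct on $i$. Given vanishing on all basic open sets in degrees strictly between $0$ and $i$, the \v Cech spectral sequence shows that $H^i(V_d,\pi^*I)\to\prod_jH^i(V_{d_j},\pi^*I)$ is injective. This is trivially true when $d$ belongs to the cover. So the presheaf $d\mapsto H^i(V_d,\pi^*I)$ is separated. Its associated sheaf is zero, and therefore it vanishes.

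For $f=q$ and $f=r$, by the Leray spectral sequence it suffices to show that $R^if_*f^*F=0$ for $0<i<n$. Vertically homotopic maps induce the same map on cohomology with coefficients in $f^*F$ \cite[\S2.7]{KS}. In the notation of Proposition \ref{q}, the homotopy $H$ and (T) identify $(R^iq_*q^*F)_\pp$ with $H^i(K,q^*F)$. A class $\eta$ of positive degree vanishes near $\chi$, so $\eta=h_\lambda^*\eta=0$ for small $\lambda$.

By (T), the stalk of $R^ir_*r^*F$ at $z$ is $H^i(X_z,F_z)$. The fiber $X_z$ is an inverse limit of joins of $n+1$ non-empty finite sets. By the continuity of \v Cech cohomology, this group is zero for $0<i<n$.
\end{proof}

\subsection{Optimality}

Let $\EE_2$ be the pretopos of finite $\ZZ/2$-sets, which classifies the classical theory of a two-element set. The first two bounds below apply to every stack of pretoposes with local stalks, however it was constructed.

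\begin{thm}
Let $W$ be a compact Hausdorff space and $\OO$ a stack of pretoposes on $W$ with local stalks.
\begin{enumerate}
\item If $\Gamma(W,\OO)\simeq\EE_2$, then $W$ has dimension at least $2$.
\item If $\Gamma(W,\OO)$ is the pretopos completion of a Boolean algebra of infinite size $\kappa$, then $W$ has weight at least $\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
For a finite set $H$, write $H\cdot1$ for the sum of $H$ copies of $1$. Since the stalks are local, the canonical map from the constant sheaf $H$ to $\underline{\Hom}_{\OO}(1,H\cdot1)$ is invertible.

(1) Let $H$ be a finite abelian group. An \emph{$H$-torsor} in a pretopos is an object $T$ with an action of $H$, such that $T\to1$ is epic and the map $\coprod_{h\in H}T\to T\times T$ with components $\langle1,h\rangle$ is invertible. These conditions are local, so the $H$-torsors in $\OO$ form a stack. Each of them is locally isomorphic to $H\cdot1$, because $1$ is projective in the stalks. The automorphism sheaf of that torsor is $\underline{\Hom}_{\OO}(1,H\cdot1)=H$. So the isomorphism classes of $H$-torsors in $\Gamma(W,\OO)$ are given by $H^1(W,H)$, naturally in $H$.

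In $\EE_2$ they are given by $\Hom(\ZZ/2,H)$. The identity of $\ZZ/2$ does not lift along $\ZZ/4\to\ZZ/2$, so $H^1(W,\ZZ/4)\to H^1(W,\ZZ/2)$ is not surjective. The long exact sequence now gives $H^2(W,\ZZ/2)\neq0$. On a compact Hausdorff space, cohomology vanishes above the covering dimension \cite[II.5.12]{godement}.

(2) Taking $H=2$, we see that the complemented subobjects of $1$ in $\Gamma(W,\OO)$ correspond to the clopen subsets of $W$. So there are $\kappa$ of the latter, and each is a finite union of members of any basis.
\end{proof}

The Butz--Moerdijk cover preserves cohomology in all degrees at once. Our last result shows that this must be given up in exchange for compactness, and that the dimension in Theorem \ref{cohomology} is the least possible.

\begin{prop}
Let $f:\Sh(W)\to\Sh(\EE_2)$ be a geometric morphism with $W$ compact. Then $f^*$ fails to be injective on $H^i(\Sh(\EE_2),\ZZ/2)$ for all large $i$. If it is injective for $i=n$ and $W$ is Hausdorff, then $W$ has dimension at least $n$.
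\end{prop}
\begin{proof}
$\Sh(\EE_2)$ is the topos of $\ZZ/2$-sets, whose mod $2$ cohomology is a polynomial ring on a class $w$ of degree one. The class $f^*w$ vanishes on the members of some finite open cover, say with $m$ members, and so $(f^*w)^m=0$. If $f^*(w^n)\neq0$, then $H^n(W,\ZZ/2)\neq0$, which bounds the dimension from below as before.
\end{proof}

\end{document}
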